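\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Ent}{\mathsf{Ent}}
\newcommand{\Ptop}{P_{\mathrm{top}}}
\DeclareMathOperator{\supp}{supp}

\title{Symmetry breaking in planar spin systems with hard constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which lattice symmetries can be broken by a discrete spin system with isotropic nearest-neighbor interactions in the plane. For arbitrary weights, hard constraints included, every periodic maximal-pressure Gibbs state on $\Z^2$ is invariant under all automorphisms preserving the two sublattices, is reflection positive, and is a mixture of extremal states with the same symmetries. On the triangular lattice the same holds with three sublattices. This answers the planar case of a question of Peled and Spinka. We also prove, in every dimension $d\ge2$, that maximal-pressure states have the largest possible support. In particular, the space of graph homomorphisms from $\Z^d$ to any finite connected graph is entropy minimal.
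\end{abstract}

\maketitle

\section{Introduction}

An ordered phase often has fewer symmetries than the interaction which produced it. The hard-core gas on $\Z^d$ at high activity prefers one of two sublattices~\cite{Dob}, hard hexagons prefer one of three~\cite{Bax}, and $2\times2$ hard squares line up in columns, thereby choosing a lattice direction~\cite{HP1}. More elaborate finite-range interactions even have non-periodic Gibbs states; see~\cite{MT} and the references there. One would like to know which of these behaviors are open to the simplest interactions, those which couple only nearest neighbors and treat all edges alike.

Peled and Spinka~\cite{PS} settled this in high dimensions for systems whose dominant patterns are all equivalent. They classified the periodic maximal-pressure Gibbs states and found that each is invariant under the parity-preserving translations. They then asked~\cite[Section~11.4]{PS} whether this invariance holds with no assumption on the parameters or on the dimension. The question concerns all systems at once, including critical ones, systems with no monotonicity, and systems whose hard constraints allow frozen configurations. Contour expansions and correlation inequalities are therefore unavailable.

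In this work we give a positive answer in two dimensions. We show that on $\Z^2$ the only spatial symmetry which can be broken is the one exchanging the even and odd vertices. We do not settle the question for $d\ge3$, and the obstacle is explained in Section~\ref{sec:discussion}. Our second result, which describes the support of maximal-pressure states, holds in all dimensions.

\subsection{The model}
The lattice $\LL$ is either $\Z^d$, $d\ge2$, or the triangular lattice. We identify the latter with $\Z^2$ together with the additional edges $\{x,x+(1,1)\}$, but think of it as drawn with equilateral faces.

As in~\cite{PS}, a \emph{spin system} consists of a finite set $\SS$, activities $\lambda_i>0$ and pair interactions $\lambda_{i,j}=\lambda_{j,i}\ge0$. Let $H$ be the graph on $\SS$, possibly with loops, whose edges are the pairs with $\lambda_{i,j}>0$. A configuration on a subgraph of $\LL$ is \emph{admissible} if it is a graph homomorphism to $H$. We assume that $\LL$ has an admissible configuration. For a finite subgraph $A$, set
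\[
\omega_A(f):=\prod_{v\in V(A)}\lambda_{f(v)}\prod_{\{u,v\}\in E(A)}\lambda_{f(u),f(v)},\qquad Z_A:=\sum_{f\colon V(A)\to\SS}\omega_A(f).
\]
A set of vertices stands for the subgraph it induces. With $B_n:=[-n,n]^d\cap\Z^d$, the \emph{topological pressure} is $\Ptop:=\lim_n|B_n|^{-1}\log Z_{B_n}$.

A probability measure $\mu$ on admissible configurations is \emph{periodic} if it is invariant under a full-rank lattice of translations. Its \emph{pressure} is then
\[
P(\mu):=\lim_{n\to\infty}\frac{\Ent(f|_{B_n})+\E\log\omega_{B_n}(f)}{|B_n|},\qquad f\sim\mu,
\]
where $\Ent$ is Shannon entropy. By the variational principle, $\max_\mu P(\mu)=\Ptop$. A periodic measure attaining this maximum is called a \emph{maximal-pressure state}. By the Lanford--Ruelle theorem, every such state is a Gibbs state: given the spins outside a finite set, the spins inside are distributed in proportion to their weight. See~\cite[Chapters~3 and~4]{Rue} for both facts. When all $\lambda_{i,j}$ are positive, every periodic Gibbs state has maximal pressure, but with hard constraints this may fail.

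A \emph{mirror} is a hyperplane $\{x_i=k\}$ or $\{x_i\pm x_j=k\}$, with $k\in\Z$ and $i\ne j$, in the case of $\Z^d$. In the triangular lattice it is a line containing an edge. The reflection in a mirror is an automorphism of $\LL$, and no edge has its endpoints strictly on opposite sides of a mirror. Let $\Gamma$ be the group generated by these reflections. For $\Z^2$, it is the group of all automorphisms preserving the even and odd sublattices. For the triangular lattice, it is the group of all automorphisms preserving each of the three color classes.

\subsection{Results}

\begin{thm}\label{thm:symmetry}
Let $\LL$ be $\Z^2$ or the triangular lattice, and let $\mu$ be a maximal-pressure state of an arbitrary spin system on $\LL$. Then:
\begin{enumerate}
\item $\mu$ is invariant under $\Gamma$.
\item Given the spins on any mirror, the configurations on its two sides are independent and, after reflection, identically distributed. In particular, $\mu$ is reflection positive with respect to every mirror.
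\item $\mu$ is a mixture of extremal Gibbs states, each of which is invariant under $\Gamma$ and has maximal pressure.
\end{enumerate}
\end{thm}

The first item excludes every period other than that of the sublattices, as well as every preferred lattice direction. The third shows that non-periodic order cannot hide in the extremal decomposition of a maximal-pressure state. The hard-core model and hard hexagons show that the sublattice periods do occur.

Our second result concerns the closed support $\supp\mu$ of a state in the product topology.

\begin{thm}\label{thm:support}
Let $d\ge2$ and let $\mu$ be a maximal-pressure state of an arbitrary spin system on $\Z^d$. Let $g\in\supp\mu$, and let $g'$ be any admissible configuration such that $g(0)$ and $g'(0)$ are joined by a walk of even length in $H$. Then $g'\in\supp\mu$. In particular, if $H$ is connected, the support of every translation-invariant maximal-pressure state is the set of all admissible configurations.
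\end{thm}

The theorem has the following enumerative consequence.

\begin{cor}\label{cor:pattern}
Let $d\ge2$, suppose that $H$ is connected, and let $p$ be an admissible configuration on a box $U\subset\Z^d$. There is $c>0$ such that, for all large $n$, the configurations on $B_n$ containing at most $c|B_n|$ translates of $p$ have total weight at most $e^{-c|B_n|}Z_{B_n}$.
\end{cor}

\subsection{First applications}

\subsubsection{Graph homomorphisms}
When all activities are $1$ and all interactions are $0$ or $1$, the admissible configurations form the shift space $\mathrm{Hom}(\Z^d,H)$, and pressure is entropy. A shift space is \emph{entropy minimal} if each of its proper subshifts has strictly smaller entropy. Chandgotia~\cite{Cha} proved that $\mathrm{Hom}(\Z^d,H)$ has this property when $H$ is connected and four-cycle free, and raised the problem of removing the second assumption. A proper subshift omits some admissible configuration on a box, so Corollary~\ref{cor:pattern} gives entropy minimality for every connected $H$ and every $d\ge2$.

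For $d=2$, Theorem~\ref{thm:symmetry} adds that an ergodic measure of maximal entropy is either tail trivial or the average of two tail-trivial measures which differ by a unit shift. This covers graphs with non-equivalent dominant patterns, such as the $4$-dimensional hypercube singled out in~\cite[Section~11.1]{PS}.

\subsubsection{Height functions}
Many constrained systems carry a height function, whose increment along an edge $(u,v)$ is $\delta(f(u),f(v))$ for an antisymmetric function $\delta$. On $\Z^2$, reflecting in the mirror through $x+e_i$ orthogonal to $e_i$ shows that the expected increment from $x$ to $x+2e_i$ vanishes in every maximal-pressure state. Thus a periodic state with non-zero slope has strictly smaller pressure. No convexity of the interaction is needed.

\subsubsection{Thickened lattices}
Let $G$ be a finite graph. A spin system on $\Z^2\times G$ becomes a spin system on $\Z^2$ when each fiber is regarded as one spin, as in~\cite[Section~3.4.3]{PS}. Theorem~\ref{thm:symmetry} therefore applies to it, with $\Gamma$ acting on the first factor.

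\subsubsection{Necessity of the assumptions}
Maximal pressure cannot be weakened to positive pressure, a possibility raised in~\cite[Section~11.4]{PS}. Take $\SS=\Z_3\times\{0,1\}$, with unit weights and the single constraint that neighbors have different first coordinates. On $\Z^d$, $d\ge2$, let the first coordinates form the frozen coloring $x_1+\dots+x_d\bmod3$, and let the second coordinates be independent fair bits. This is a Gibbs state of pressure $\log2$ which is not invariant under translation by $2e_1$.

Isotropy cannot be weakened to symmetry in the coordinate axes. If horizontal neighbors are forced to be equal and vertical neighbors do not interact, then every periodic sequence of rows defines a maximal-pressure state.

\subsection{Methodology}
Theorem~\ref{thm:symmetry} follows from the fact that a maximal-pressure state is determined by its law on a single row. Suppose that two different states had the same law on a row. Horizontal strips taken from either state could then be stacked in any order with no loss of pressure. This freedom alone is no contradiction, since it provides only one bit for each infinite strip. However, a non-horizontal mirror bends strips, and repeated reflections close them into concentric rings. A cell of diameter $L$ then holds order $L$ rings, each carrying a free bit. We show that such cells can be assembled into a random configuration of the plane at a cost of $o(L)$ per cell. The result would have pressure exceeding $\Ptop$.

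The cells are assembled by gluing conditionally independent copies of one law. This device is familiar from the entropy approach to Sidorenko's conjecture~\cite{KR,Sze}, and reflection groups were brought into that subject by Conlon and Lee~\cite{CL}. The alternating sum which bounds the entropy of the glued law is of the kind introduced by Kikuchi~\cite{Kik}. The connection between maximal entropy and Markov properties across hyperplanes is studied in~\cite{GKS}.

Reflection positivity is usually established for limits of torus measures~\cite{FILS}; see~\cite{HP2} for a recent application to the high-dimensional hard-core model. Biskup and Koteck\'y~\cite{BK} transfer consequences of chessboard estimates from the torus to all translation-invariant Gibbs states. The recent preprint~\cite{Rot} includes an argument for reflection positivity of stationary states in a ferromagnetic setting. Our proof uses neither the torus nor any positivity of the interaction. The interpolation in the proof of Theorem~\ref{thm:support} is a relative of the extensions to chessboard boundary values in~\cite{CM,PS2}.

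\subsection{Organization}
Section~\ref{sec:prelim} collects facts on entropy and introduces the folding of a state. Section~\ref{sec:steps} states the two main propositions and deduces Theorem~\ref{thm:symmetry}. The propositions are proved in Sections~\ref{sec:triangle} and~\ref{sec:row}. Section~\ref{sec:support} proves Theorem~\ref{thm:support} and Corollary~\ref{cor:pattern}, and Section~\ref{sec:discussion} lists open questions.

\section{Preliminaries}\label{sec:prelim}

Throughout, $C$ is a constant depending only on the spin system and the lattice, whose value may change between occurrences. We write $I(X;Y)$ for mutual information and $\cT$ for the tail $\sigma$-algebra of the configuration.

\subsection{Free entropy}
Let $f$ be a random admissible configuration on a finite subgraph $A$, and let $\cG$ be a $\sigma$-algebra or a random variable. Define
\[
F(A\mid\cG):=\Ent(f|_A\mid\cG)+\E\log\omega_A(f),
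\]
and write $F(A)$ when there is no conditioning. Note that $|F(A\mid\cG)|\le C|V(A)|$. For subgraphs $A$ and $B$ we have $\omega_{A\cup B}\,\omega_{A\cap B}=\omega_A\omega_B$, so submodularity of entropy gives
\begin{equation}\label{eq:submod}
F(A\cup B\mid\cG)\le F(A\mid\cG)+F(B\mid\cG)-F(A\cap B\mid\cG).
\end{equation}
Equality holds if $f|_A$ and $f|_B$ are independent given $f|_{A\cap B}$ and $\cG$. Suppose that laws on $A$ and on $B$ agree on $A\cap B$. To \emph{glue} them is to form the law on $A\cup B$ with these marginals under which the two parts are independent given $A\cap B$. Gluing preserves admissibility.

Call a sequence $(A_n)$ of finite subgraphs \emph{thick} if, for each $r$, all but $o(|V(A_n)|)$ vertices of $A_n$ have their ball of radius $r$ in $\LL$ contained in $A_n$ as a subgraph. For any laws on a thick sequence,
\begin{equation}\label{eq:upper}
F(A_n)\le\log Z_{A_n}\le(\Ptop+o(1))|V(A_n)|.
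\end{equation}
The first inequality is Jensen's. For the second, pack $A_n$ with large disjoint boxes and bound each remaining factor of $\omega_{A_n}$ by a constant.

If $f\sim\mu$ with $\mu$ periodic, then $F(A_n)/|V(A_n)|\to P(\mu)$ along every thick sequence. If $\mu$ is also a Gibbs state, the same is true of $F(A_n\mid\cT)$. Indeed, writing $\partial A$ for the set of vertices outside $A$ and adjacent to it,
\begin{equation}\label{eq:tail}
\Ent(f|_A\mid\cT)\ge\Ent(f|_A\mid f|_{A^c})=\Ent(f|_A\mid f|_{\partial A})\ge\Ent(f|_A)-|\partial A|\log|\SS|.
\end{equation}

\subsection{Slabs}
Let $(D_k)_{k\in\Z}$ be the mirrors parallel to a given mirror $D_0$, listed in order. Their vertex sets are translates of each other and partition $\LL$. Let $S_{j,k}$ be the \emph{slab} $D_j\cup\dots\cup D_k$. Consider a random admissible configuration on a slab $S$. Suppose that its law, jointly with $\cG$, is invariant under a rank $d-1$ lattice of translations parallel to $D_0$. Its free entropy per unit area is
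\[
\bar F(S\mid\cG):=\lim_{n\to\infty}\frac{F(S\cap B_n\mid\cG)}{|D_0\cap B_n|}.
\]
For $i\le j\le k$, inequality~\eqref{eq:submod} yields
\begin{equation}\label{eq:slab-submod}
\bar F(S_{i,k}\mid\cG)\le\bar F(S_{i,j}\mid\cG)+\bar F(S_{j,k}\mid\cG)-\bar F(D_j\mid\cG).
\end{equation}
Equality holds if the two slabs are independent given $f|_{D_j}$ and $\cG$. This follows from the Abramov--Rokhlin addition formula for entropy rates~\cite{WZ}.

In the remainder of this section, $\cG$ is either trivial or equal to $\cT$.

\begin{lemma}\label{lem:slab}
Let $\mu$ be a maximal-pressure state which is invariant under a translation taking $D_0$ to $D_\ell$, where $\ell\ge1$. Then
\[
\bar F(S_{0,\ell}\mid\cG)\ge\ell\Ptop+\bar F(D_0\mid\cG).
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:slab-submod} and invariance, $\bar F(S_{0,k\ell}\mid\cG)\le k\bar F(S_{0,\ell}\mid\cG)-(k-1)\bar F(D_0\mid\cG)$. The left side is $k\ell\Ptop+o(k)$. Divide by $k$ and let $k\to\infty$.
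\end{proof}

\subsection{Folding}
The \emph{folding map} onto $S_{0,\ell}$ is the map $\varphi\colon\LL\to S_{0,\ell}$ which is the identity on $S_{0,\ell}$ and is invariant under the reflection in each $D_{j\ell}$, $j\in\Z$. It is a graph homomorphism.

Given a law $\mu$, put on each slab $S_{j\ell,(j+1)\ell}$ the law of $f\circ\varphi$ with $f\sim\mu$. Consecutive laws agree on their common mirror. Gluing them one after the other produces a two-sided Markov chain of slabs, that is, a law $\mu^\varphi$ on admissible configurations of $\LL$. Under $\mu^\varphi$, the two sides of each $D_{j\ell}$ are conditionally independent given the spins on it and, after reflection, identically distributed.

Let $\cF_k$ be the $\sigma$-algebra generated by $f|_{D_k}$, and let $\theta$ be the reflection in $D_0$, acting on configurations.

\begin{lemma}\label{lem:fold}
Let $\mu$ be as in Lemma~\ref{lem:slab}, and let $\mu'$ be the average of $\mu(\,\cdot\mid\cG)^\varphi$ under $\mu$.
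\begin{enumerate}
\item $\mu'$ is a maximal-pressure state which agrees with $\mu$ on $S_{0,\ell}$. It is invariant under every translation parallel to $D_0$ which preserves $\mu$.
\item For bounded functions $u,v$ of $f|_{S_{0,\ell}}$,
\[
\mu'(u\cdot v\circ\theta)=\mu\big[\mu(u\mid\cF_0\vee\cG)\,\mu(v\mid\cF_0\vee\cG)\big].
\]
\item If $\cG$ is trivial and $g\in\supp\mu$, then $g\circ\varphi\in\supp\mu'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The second item and the agreement on $S_{0,\ell}$ hold by construction. Folding commutes with translations parallel to $D_0$. Also, $\mu'$ is invariant under the reflections in $D_0$ and $D_\ell$, whose composition is a translation orthogonal to $D_0$. Hence $\mu'$ is periodic.

Reflections preserve weights, and conditioning does not increase entropy. By the equality case of~\eqref{eq:slab-submod}, the free entropy per unit area of $S_{0,k\ell}$ under $\mu'$ is therefore at least
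\[
k\bar F(S_{0,\ell}\mid\cG)-(k-1)\bar F(D_0\mid\cG),
\]
where these terms refer to $\mu$. By Lemma~\ref{lem:slab}, this is at least $k\ell\Ptop-C$. Thus $P(\mu')\ge\Ptop$.

For the third item, let $E$ be an event determined by a closed half-space bounded by some $D_{j\ell}$, and let $E'$ be its reflection. Conditioning on $D_{j\ell}$ and applying Jensen's inequality gives $\mu'(E\cap E')\ge\mu'(E)^2$. Start with the event that $f=g$ on a finite set $V\subset S_{0,\ell}$, which has positive probability. Apply the inequality repeatedly, alternating between the upper and the lower boundary of the slab covered so far. It follows that $f=g\circ\varphi$ with positive probability on any finite subset of $\varphi^{-1}(V)$. Since $V$ is arbitrary, $g\circ\varphi\in\supp\mu'$.
\end{proof}

\section{Main steps of proof}\label{sec:steps}

In this section and the next two, $\LL$ is $\Z^2$ or the triangular lattice. For an integer $L\ge1$, consider the triangle
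\[
K:=\{x:0\le x_1\le x_2\le L\}
\]
with sides $a:=K\cap\{x_1=0\}$, $b:=K\cap\{x_1=x_2\}$ and $c:=K\cap\{x_2=L\}$. In both lattices all three sides lie on mirrors. We call $c$ the \emph{base} of $K$, and we call the origin, where $a$ and $b$ meet, its \emph{apex}.

The first proposition turns an arbitrary law on $K$ into a lower bound for $\Ptop$. Note that the variable $W$ is conditioned on in the terms for $a$ and $b$, but not in the term for the base.

\begin{prop}\label{prop:triangle}
Let $f$ be a random admissible configuration on $K$, and let $W$ be a finite-valued random variable on the same probability space. Then
\[
F(K\mid W)-\tfrac12\big[F(a\mid W)+F(b\mid W)+F(c)\big]+\tfrac18I(W;f|_K)\le\tfrac12L^2\Ptop+C,
\]
where $C$ does not depend on $L$ or on the law of $(f,W)$.
\end{prop}

We apply it with $W$ recording the order in which strips of two states are stacked. This yields the second proposition.

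\begin{prop}\label{prop:row}
Two maximal-pressure states with the same law on the row $\{x_2=0\}$ are equal.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:symmetry}]
The reflection of a maximal-pressure state in a row is a maximal-pressure state with the same law on that row. By Proposition~\ref{prop:row} and its translates, every maximal-pressure state is therefore invariant under the reflections in all rows. By the symmetry of the lattice, the same holds for the mirrors $\{x_1=k\}$. These reflections generate a group containing a full-rank lattice $\Gamma_0$ of translations. Thus \emph{all} maximal-pressure states are invariant under the same lattice $\Gamma_0$.

Now let $D_0$ be any mirror, and let $u,v$ be local functions of the spins in $\bigcup_{k\ge0}D_k$. Let $\cG$ be trivial or equal to $\cT$, and apply Lemma~\ref{lem:fold} with a large admissible width $\ell$. The states $\mu$ and $\mu'$ are both $\Gamma_0$-invariant, and they agree on $S_{0,\ell}$. When $\ell$ is large, this slab contains the supports of $u$ and $v$, and also a $\Gamma_0$-translate of the support of $u\cdot v\circ\theta$. Hence
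\begin{equation}\label{eq:two-sided}
\mu(u\cdot v\circ\theta)=\mu'(u\cdot v\circ\theta)=\mu\big[\mu(u\mid\cF_0\vee\cG)\,\mu(v\mid\cF_0\vee\cG)\big].
\end{equation}
With $\cG$ trivial, this says that $\mu$ is obtained by gluing its law on one side of $D_0$ to the reflection of that law. This proves the second item of the theorem, and the first follows.

Take $u=v$ in~\eqref{eq:two-sided} and compare the two choices of $\cG$. The two conditional expectations have the same $L^2$ norm, so that $\mu(u\mid\cF_0\vee\cT)=\mu(u\mid\cF_0)$. The same holds for each parallel mirror. Let $\cF_{\le k}$ be generated by the $\cF_j$ with $j\le k$, and let $\cT^-:=\bigcap_n\cF_{\le-n}\subset\cT$. For any local function $u$ and all large $n$, the last identity and the second item give
\[
\mu(u\mid\cF_{-n}\vee\cT)=\mu(u\mid\cF_{-n})=\mu(u\mid\cF_{\le-n}).
\]
Condition on $\cT$ and let $n\to\infty$. Backward martingale convergence yields $\mu(u\mid\cT)=\mu(u\mid\cT^-)$. Thus $\cT=\cT^-$ up to null sets, and likewise in the opposite direction.

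A tail event is therefore measurable with respect to each side of $D_0$. The sides are independent given $\cF_0$, so the event belongs to $\cF_0$ up to a null set, and is almost surely fixed by $\theta$. As $D_0$ was arbitrary, tail events are almost surely $\Gamma$-invariant. Together with the invariance of $\mu$, this shows that $\mu(\,\cdot\mid\cT)$ is almost surely $\Gamma$-invariant. These conditional laws are the extremal components of $\mu$~\cite[Chapter~7]{Geo}. By~\eqref{eq:tail}, their average pressure is $P(\mu)=\Ptop$, so almost all of them have maximal pressure.
\end{proof}

\section{Tiling the plane by a random triangle}\label{sec:triangle}

\begin{proof}[Proof of Proposition~\ref{prop:triangle}]
The reflections in the sides of $K$ generate a tiling of the plane. Each tile is the image of $K$ under a unique element of the group they generate. Sides and corners of tiles thus have well-defined types. Each copy of the apex is surrounded by $r$ tiles, where $r=8$ for $\Z^2$ and $r=6$ for the triangular lattice.

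Regard $W$ as a label carried by the apex in addition to its spin. We will construct labeled configurations, in which every copy of the apex carries its own label. Let $\tilde F$ be defined like $F$, but with the labels included in the entropy. Inequality~\eqref{eq:submod} and its equality case hold for $\tilde F$. On the original triangle,
\begin{equation}\label{eq:labels}
\tilde F(A)=F(A\mid W)+\Ent(W)\quad\text{for }A\in\{K,a,b\},\qquad\tilde F(c)=F(c).
\end{equation}
The value of $\tilde F$ is at least $\Ent(W)-C$ at the apex and at least $-C$ at the other two corners.

Give each tile the image of the law of $(f,W)$. Two tiles with a common side are reflections of each other in that side, so their laws agree there, labels included. We glue these laws in two stages.

The strip $\{0\le x_2\le L\}$ is a chain of tiles, each having one side on the boundary of the strip. Take $k$ consecutive tiles of the chain. Each of them meets the union of the preceding ones exactly in a side, so their laws can be glued in order. This gives a law on their union $R$ for which
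\begin{equation}\label{eq:chain}
\tilde F(R)=\sum_{\text{tiles }T\subset R}\tilde F(T)-\sum_{\text{sides }s\text{ shared by two tiles of }R}\tilde F(s).
\end{equation}

Next, reflect $R$ successively in the rows $x_2=L,2L,\dots,(k-1)L$, and glue the resulting $k$ copies in order. Let $A_k$ be their union. Consecutive copies meet in a horizontal segment $\Sigma$, and
\begin{equation}\label{eq:stack}
\tilde F(A_k)=k\tilde F(R)-\sum_\Sigma\tilde F(\Sigma).
\end{equation}
Each $\Sigma$ is a chain of sides joined at corners. By~\eqref{eq:submod}, $\tilde F(\Sigma)$ is at most the sum of $\tilde F$ over these sides minus its sum over the corners joining them. Together with~\eqref{eq:chain} and~\eqref{eq:stack}, this gives
\begin{equation}\label{eq:kikuchi}
\tilde F(A_k)\ge\sum_{\text{tiles }T}\tilde F(T)-\sum_{\text{interior sides }s}\tilde F(s)+\sum_{\text{interior corners }v}\tilde F(v).
\end{equation}
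Gluing does not change the law of any tile, so each term may be evaluated on the original triangle.

Keep $L$ and the law of $(f,W)$ fixed, and let $k\to\infty$. The region $A_k$ has $k^2$ tiles and $\frac12k^2+O(k)$ interior sides of each of the three types. It has $\frac1rk^2+O(k)$ copies of the apex, all but $O(k)$ of them interior, and at most $k^2+O(k)$ other corners. Substitute~\eqref{eq:labels} into~\eqref{eq:kikuchi}. The terms $\Ent(W)$ coming from tiles and sides cancel up to $O(k)$, and we obtain
\[
\frac{\tilde F(A_k)}{k^2}\ge F(K\mid W)-\tfrac12\big[F(a\mid W)+F(b\mid W)+F(c)\big]+\tfrac1r\Ent(W)-C-o(1).
\]

Finally, we forget the labels. Given the spins on an adjacent tile, a label has entropy $\Ent(W\mid f|_K)$. Hence
\[
F(A_k)\ge\tilde F(A_k)-\big(\tfrac1rk^2+O(k)\big)\Ent(W\mid f|_K).
\]
The sequence $(A_k)$ is thick and $|V(A_k)|=(\frac12L^2+o(1))k^2$, so~\eqref{eq:upper} gives $F(A_k)\le(\frac12L^2\Ptop+o(1))k^2$. Since $\Ent(W)-\Ent(W\mid f|_K)=I(W;f|_K)$ and $r\le8$, the proposition follows.
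\end{proof}

\section{One row determines the state}\label{sec:row}

\begin{proof}[Proof of Proposition~\ref{prop:row}]
Let $D_k:=\{x_2=k\}$. Suppose that $\mu_0\ne\mu_1$ are maximal-pressure states with the same law $m$ on $D_0$. Choose $\ell$ so that both states are $\ell\Z^2$-invariant and their laws on $[0,\ell]^2$ differ. Let $\rho$ be the free entropy per vertex of $m$, and let $\rho_L$ be the free entropy under $m$ of the segment $[0,L]\times\{0\}$. By definition,
\begin{equation}\label{eq:excess}
\rho_L-L\rho=o(L)\qquad\text{as }L\to\infty.
\end{equation}

Let $n\ge2$ and $L:=n\ell$. For a word $w=(w_0,\dots,w_{n-1})\in\{0,1\}^n$, put the law $\mu_{w_j}$ on the slab $S_{j\ell,(j+1)\ell}$. All boundary rows of these slabs have law $m$, so the slabs can be glued in order. Call the resulting law on $S_{0,L}$ by $\nu_w$. It is invariant under translation by $(\ell,0)$. By the equality case of~\eqref{eq:slab-submod} and Lemma~\ref{lem:slab}, under $\nu_w$,
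\begin{equation}\label{eq:strip}
\bar F(S_{0,L})\ge n(\ell\Ptop+\rho)-(n-1)\rho=L\Ptop+\rho.
\end{equation}

Let $Q:=[0,L]^2$. The map $x\mapsto(L,L)-x$ is an automorphism of $\LL$. Let $K'$, $a'$ and $c'$ be the images of $K$, $a$ and $c$ under it. Then $Q=K\cup K'$ and $K\cap K'=b$. The segments $a,a'$ are the left and right sides of $Q$, and $c,c'$ are its top and bottom sides. Under every $\nu_w$,
\begin{equation}\label{eq:sides}
F(a)=F(a'),\qquad F(c)=F(c')=\rho_L.
\end{equation}
Applying~\eqref{eq:submod} to $k$ consecutive horizontal translates of $Q$ gives
\[
F([0,kL]\times[0,L])\le kF(Q)-(k-1)F(a).
\]
Dividing by $k$ and letting $k\to\infty$, we find that $F(Q)-F(a)\ge L\bar F(S_{0,L})$. Also, $F(K)+F(K')-F(b)\ge F(Q)$ by~\eqref{eq:submod}. With~\eqref{eq:strip}, these two bounds show that under every $\nu_w$,
\begin{equation}\label{eq:lower}
F(K)+F(K')-F(a)-F(b)\ge L^2\Ptop+L\rho.
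\end{equation}

Now let $W$ be a uniformly random word and, given $W$, sample $f$ from $\nu_W$. The law of $f|_c$ under $\nu_w$ does not depend on $w$, and neither does that of $f|_{c'}$. Hence $F(c)=F(c')=\rho_L$ holds for the mixture as well. Apply Proposition~\ref{prop:triangle} to $K$ and to $K'$, add the two inequalities, and discard the non-negative term $I(W;f|_{K'})$. Using~\eqref{eq:sides}, we get
\[
F(K\mid W)+F(K'\mid W)-F(a\mid W)-F(b\mid W)-\rho_L+\tfrac18I(W;f|_K)\le L^2\Ptop+C.
\]
Compare this with the average of~\eqref{eq:lower} over $w$. By~\eqref{eq:excess},
\begin{equation}\label{eq:small-information}
I(W;f|_K)\le8(\rho_L-L\rho)+C=o(n).
\end{equation}

On the other hand, for $1\le j\le n-1$ the box $U_j:=[0,\ell]\times[j\ell,(j+1)\ell]$ is contained in $K$. Given $W_j$, the configuration on $U_j$ has law $\mu_{W_j}$. By the choice of $\ell$, the quantity $\delta:=I(W_j;f|_{U_j})$ is positive, and it does not depend on $j$ or $n$. Since the letters of $W$ are independent,
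\[
I(W;f|_K)\ge\sum_{j=1}^{n-1}I(W_j;f|_{U_j})=(n-1)\delta.
\]
This contradicts~\eqref{eq:small-information} for large $n$.
\end{proof}

\section{The support of a maximal-pressure state}\label{sec:support}

In this section $\LL=\Z^d$ with $d\ge2$. Folding allows us to change a state outside a region without changing it inside. We will use it to surround a given region by a configuration which is flexible enough to be filled in at will. The Gibbs property of the folded state then gives positive probability to the desired filling.

\subsection{Interpolating between folded configurations}
Fix $n\ge1$, and let $\phi\colon\Z^d\to[0,n]^d$ be the composition of the folding maps onto the slabs $\{0\le x_i\le n\}$. It is a parity-preserving graph homomorphism, with period $2n$ in each coordinate.

\begin{lemma}\label{lem:interpolate}
Let $g,g'$ be admissible configurations such that $g(0)$ and $g'(0)$ are joined by a walk of even length in $H$. Then there are an integer $R\ge2n$ and an admissible configuration $G$ such that
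\[
G(x)=g'(\phi(x))\quad\text{when }x_1\le2n,\qquad G(x)=g(\phi(x))\quad\text{when }x_1\ge R.
\]
\end{lemma}

\begin{proof}
Call two admissible configurations $u,u'$ on $\Z^{d-1}$ \emph{neighbors} if $u(y)$ and $u'(y)$ are adjacent in $H$ for every $y$. We claim that $y\mapsto g'(\phi(0,y))$ and $y\mapsto g(\phi(0,y))$ are joined by a sequence of neighbors with a positive even number $T$ of steps. By going back and forth along the last step, we may then take $T$ to be a multiple of $2n$. The lemma follows with $R:=2n+T$, by placing this sequence on the hyperplanes $x_1=2n,\dots,R$.

To prove the claim, define $\chi\colon[0,n]^d\to[0,n]^d$ as follows. Set $\chi(0):=e_1$, and for $z\ne0$ obtain $\chi(z)$ by subtracting one from the last non-zero coordinate of $z$. Clearly $\chi(z)$ is adjacent to $z$. Moreover, $\chi$ is a graph homomorphism. Indeed, consider an edge $\{z,z+e_i\}$. If $z$ has a non-zero coordinate of index at least $i$, the same unit vector is subtracted from both endpoints. Otherwise $\chi(z+e_i)=z$, which is adjacent to $\chi(z)$.

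The configurations $y\mapsto g(\chi^t(\phi(0,y)))$, $t\ge0$, thus form a sequence of neighbors. At $t=2dn$ the sequence reaches the chessboard configuration $[g(0),g(e_1)]$, where $[i,j]$ takes the value $i$ on even vertices and $j$ on odd vertices. The same applies to $g'$.

By assumption, there is a walk $i_0,\dots,i_{2t+1}$ in $H$ which starts with $g'(0),g'(e_1)$ and ends with $g(0),g(e_1)$. The configurations $[i_j,i_{j+1}]$, $0\le j\le2t$, form a sequence of neighbors joining the two chessboard configurations in an even number of steps. This proves the claim.
\end{proof}

\subsection{Proofs of the results}

\begin{proof}[Proof of Theorem~\ref{thm:support}]
Let $U$ be finite. We must show that $\mu(f=g'\text{ on }U)>0$. After translating $U$ and $g'$ by an even period vector of $\mu$, we may assume that
\[
U\subset\{x:n\ge x_1\ge x_2\ge\dots\ge x_d\ge0\},
\]
where $n$ is such that $\mu$ is $n\Z^d$-invariant. Let $\phi$, $R$ and $G$ be as in Lemma~\ref{lem:interpolate}. Apply Lemma~\ref{lem:fold} with width $n$ and trivial $\cG$, once in each coordinate direction. This gives a maximal-pressure state which agrees with $\mu$ on $U$ and has $g\circ\phi$ in its support.

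Let $s(x)$ be the decreasing rearrangement of $(|x_1|,\dots,|x_d|)$. We may write $s=s_1\circ\dots\circ s_k$, where each $s_t$ either replaces some $x_i$ by $|x_i|$, or puts a pair $(x_i,x_j)$ with $i<j$ in decreasing order. Each $s_t$ is a graph homomorphism taking $B_R$ into itself. On $B_R$ it coincides with the folding map onto $\{0\le x_i\le\ell\}$ or $\{0\le x_i-x_j\le\ell\}$, for every $\ell\ge2R$. All these slabs contain $U$.

Apply Lemma~\ref{lem:fold} to the slabs corresponding to $s_1,\dots,s_k$ in this order, each time taking $\ell$ to be a large multiple of the current period. We obtain a maximal-pressure state $\mu'$ which agrees with $\mu$ on $U$ and satisfies
\[
\mu'(f=g\circ\phi\circ s\text{ on }B_R)>0.
\]

The configuration $G\circ s$ is admissible. The first coordinate of $s(x)$ is $\|x\|_\infty$, so $G\circ s$ agrees with $g\circ\phi\circ s$ on $B_R\setminus B_{R-1}$. Since $\mu'$ is a Gibbs state, it follows that $\mu'(f=G\circ s\text{ on }B_R)>0$. Finally, $s$ and $\phi$ are the identity on $U$, so that $G\circ s=g'$ there. Therefore $\mu(f=g'\text{ on }U)=\mu'(f=g'\text{ on }U)>0$.

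For the last assertion, suppose that $H$ is connected and let $g'$ be any admissible configuration. Then $g(0)$ is joined by a walk of even length to $g'(0)$ or to $g'(e_1)$. Thus $\supp\mu$ contains a translate of $g'$. If $\mu$ is translation-invariant, it contains $g'$ itself.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pattern}]
The configuration $p$ extends to an admissible configuration of $\Z^d$ by composing it with a graph homomorphism from $\Z^d$ to $U$ which fixes $U$. (If $U$ is a single vertex, use a chessboard configuration instead.) By Theorem~\ref{thm:support}, every translation-invariant maximal-pressure state gives positive probability to $\{f|_U=p\}$. Set
\[
P':=\max_\mu\big\{P(\mu)-\mu(f|_U=p)\big\},
\]
where $\mu$ ranges over translation-invariant measures. The maximum is attained because entropy is upper semicontinuous, and hence $P'<\Ptop$.

Let $N(f)$ be the number of translates of $p$ in a configuration $f$ on $B_n$. By the variational principle,
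\[
\sum_f\omega_{B_n}(f)\,e^{-N(f)}=e^{(P'+o(1))|B_n|}.
\]
The configurations with $N(f)\le c|B_n|$ therefore have total weight at most $e^{(P'+c+o(1))|B_n|}$. It remains to take $c:=(\Ptop-P')/3$.
\end{proof}

\section{Discussion and open questions}\label{sec:discussion}

\subsection{Higher dimensions}
We expect Theorem~\ref{thm:symmetry} to hold on $\Z^d$ for all $d$ and all hard constraints. The deduction in Section~\ref{sec:steps} does not depend on the dimension, so it would suffice to show that a maximal-pressure state is determined by its law on one coordinate hyperplane.

Planarity enters in the comparison of gain and cost. A cell of diameter $L$ holds order $L$ concentric shells in any dimension, so the gain remains of order $L$. The cost in~\eqref{eq:small-information} comes from ignoring the correlations between adjacent pieces of a hyperplane. These pieces meet in sets of dimension $d-2$, and our bound on the cost becomes $o(L^{d-1})$. For $d\ge3$ one would need a gluing which retains these correlations.

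\subsection{The number of phases in the plane}
Peled and Spinka~\cite[Section~11.4]{PS} also ask whether the number of ergodic maximal-pressure states is always finite. Theorem~\ref{thm:symmetry} shows that on $\Z^2$ the lattice symmetries group the extremal ones into orbits of size at most two. An infinite family would thus have to arise from something other than broken spatial symmetry. Can this happen in the plane?

\subsection{Non-periodic Gibbs states}
Suppose that all pair interactions are positive. Is every Gibbs state on $\Z^2$, periodic or not, invariant under $\Gamma$? For the Ising model this is the theorem of Aizenman~\cite{Aiz} and Higuchi~\cite{Hig}. Theorem~\ref{thm:symmetry} gives the conclusion for periodic Gibbs states and for almost every extremal component of such a state. It says nothing about a state containing an isolated interface.

\begin{thebibliography}{99}

\bibitem{Aiz} M.~Aizenman, \emph{Translation invariance and instability of phase coexistence in the two dimensional Ising system}, Comm. Math. Phys. \textbf{73} (1980), 83--94.

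\bibitem{Bax} R.~J. Baxter, \emph{Hard hexagons: exact solution}, J. Phys. A \textbf{13} (1980), L61--L70.

\bibitem{BK} M.~Biskup and R.~Koteck\'y, \emph{Forbidden gap argument for phase transitions proved by means of chessboard estimates}, Comm. Math. Phys. \textbf{264} (2006), 631--656.

\bibitem{Cha} N.~Chandgotia, \emph{Four-cycle free graphs, height functions, the pivot property and entropy minimality}, Ergodic Theory Dynam. Systems \textbf{37} (2017), 1102--1132.

\bibitem{CM} N.~Chandgotia and T.~Meyerovitch, \emph{Borel subsystems and ergodic universality for compact $\Z^d$-systems via specification and beyond}, Proc. Lond. Math. Soc. \textbf{123} (2021), 231--312.

\bibitem{CL} D.~Conlon and J.~Lee, \emph{Finite reflection groups and graph norms}, Adv. Math. \textbf{315} (2017), 130--165.

\bibitem{Dob} R.~L. Dobrushin, \emph{The problem of uniqueness of a Gibbsian random field and the problem of phase transitions}, Funct. Anal. Appl. \textbf{2} (1968), 302--312.

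\bibitem{FILS} J.~Fr\"ohlich, R.~B. Israel, E.~H. Lieb and B.~Simon, \emph{Phase transitions and reflection positivity. II. Lattice systems with short-range and Coulomb interactions}, J. Stat. Phys. \textbf{22} (1980), 297--347.

\bibitem{Geo} H.-O. Georgii, \emph{Gibbs measures and phase transitions}, 2nd ed., de Gruyter, 2011.

\bibitem{GKS} S.~Goldstein, R.~Kuik and A.~G. Schlijper, \emph{Entropy and global Markov properties}, Comm. Math. Phys. \textbf{126} (1990), 469--482.

\bibitem{HP1} D.~Hadas and R.~Peled, \emph{Columnar order in random packings of $2\times2$ squares on the square lattice}, arXiv:2206.01276.

\bibitem{HP2} D.~Hadas and R.~Peled, \emph{On the critical fugacity of the hard-core model on regular bipartite graphs}, arXiv:2603.27144.

\bibitem{Hig} Y.~Higuchi, \emph{On the absence of non-translation invariant Gibbs states for the two-dimensional Ising model}, in Random Fields (Esztergom, 1979), North-Holland, 1981, 517--534.

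\bibitem{Kik} R.~Kikuchi, \emph{A theory of cooperative phenomena}, Phys. Rev. \textbf{81} (1951), 988--1003.

\bibitem{KR} S.~Kopparty and B.~Rossman, \emph{The homomorphism domination exponent}, European J. Combin. \textbf{32} (2011), 1097--1114.

\bibitem{MT} J.~Mi\c{e}kisz and S.~Taati, \emph{Quasicrystalline Gibbs states in 4-dimensional lattice-gas models with finite-range interactions}, arXiv:2512.24436.

\bibitem{PS} R.~Peled and Y.~Spinka, \emph{Long-range order in discrete spin systems}, arXiv:2010.03177.

\bibitem{PS2} R.~Peled and Y.~Spinka, \emph{Rigidity of proper colorings of $\Z^d$}, Invent. Math. \textbf{232} (2023), 79--162.

\bibitem{Rue} D.~Ruelle, \emph{Thermodynamic formalism}, 2nd ed., Cambridge University Press, 2004.

\bibitem{Sze} B.~Szegedy, \emph{An information theoretic approach to Sidorenko's conjecture}, arXiv:1406.6738.

\bibitem{Rot} \emph{Universal rotational invariance of three-dimensional spin models}, arXiv:2612.26587.

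\bibitem{WZ} T.~Ward and Q.~Zhang, \emph{The Abramov--Rokhlin entropy addition formula for amenable group actions}, Monatsh. Math. \textbf{114} (1992), 317--329.

\end{thebibliography}

\end{document}
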